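\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ca}{\mathcal{C}}
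\newcommand{\Cr}{\mathcal{C}_{\mathrm{rel}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Ks}{K^{\s}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The Cassels--Tate pairing without local points]{The Cassels--Tate pairing in characteristic $p$\\ without local points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global field of characteristic $p$. We express the homogeneous-space
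Cassels--Tate pairing between the Verschiebung Selmer groups of $A^{(p)}$ and of its dual as a sum of residues. No norm
equation occurs. At every place of semistable or tame reduction no local point occurs either: the local term is given
by the Gauss--Manin connection and the monodromy pairing. For $p>2\dim A+1$ this covers all places. The result extends
and sharpens a formula of Shukla for ordinary elliptic curves in characteristic $2$. For a semistable ordinary elliptic
curve we obtain a closed formula supported at the multiplicative and the supersingular places, and in
characteristic $2$ we deduce that the pairing is equidistributed in families. An example shows that, in the presence of
a wild place, the same invariants do not determine the pairing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Cassels--Tate pairing measures which elements of a Selmer group survive the next descent. The classical formulas
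for it, such as those of Cassels \cite{Ca} and of Fisher and Newton \cite{FN}, need two things besides the two Selmer
classes: a solution of an auxiliary global equation, and a point of a covering over each completion.

The same is true of the formulas for descent by the Verschiebung $V\colon A^{(p)}\to A$ in characteristic $p$. Let
$A\colon y^2+xy=x^3+ax^2+b$ be an ordinary elliptic curve over a global field $K$ of characteristic $2$. The elements
of the Selmer group of $V$ are quadratic characters, and Shukla \cite[Thm.~1.1]{Sh} proves that the pairing of their
images in $\Sha(A^{(2)}/K)$ is
\begin{equation}\label{eq:shukla}
\langle\iota(\chi),\iota(\chi')\rangle=\sum_v\inv_v\bigl(\chi_v+\chi'_v,\ x(R_v)+t_0\bigr).
\end{equation}
Here $t_0$ is the trace of an element of norm $b$ in the quadratic algebra defined by $\chi'$, and $R_v\in A(K_v)$ has
Kummer class $\chi_v$. He identifies this with the descent pairing of Kramer \cite{Kr}, and gives a similar formula for
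elliptic curves with a rational point of prime order \cite[\S10]{Sh}.

In this article we remove the global equation, we remove the local points at all places which are not wildly
ramified, and we do so for every abelian variety, ordinary or not, in every positive characteristic.

\medskip\noindent\textbf{Which pairing.} As in \cite{Sh}, we work with the homogeneous-space definition of Poonen and
Stoll \cite{PS}, recalled in \S\ref{subsec:def}. No comparison with another definition is needed. The values lie in
$\frac1p\Z/\Z$, which we identify with $\F_p$.

\subsection{Setting and main result}\label{subsec:main}
Let $K$ be the function field of a smooth projective geometrically connected curve $C$ over a finite field $\F_q$ of
characteristic $p$. For a differential $\eta$ of $K_v$ put
\[
\int_v\eta:=\Tr_{k_v/\F_p}\Res_v\eta .
\]
Let $A/K$ be an abelian variety with dual $A'$, and let $\omega$, $\omega'$ be their spaces of invariant differentials.
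On either space put $\wp(x)=x^{(p)}-Hx$, where $H=V^*$ is the Hasse--Witt map. The universal vector extension $E$ of $A$
lies in two exact sequences (\S\ref{subsec:E})
\begin{equation}\label{eq:E}
0\to\omega'\to E\xrightarrow{\ \pi\ }A\to0,\qquad
0\to A^{(p)}\xrightarrow{\ i\ }E\xrightarrow{\ \psi\ }\omega'^{(p)}\to0,
\end{equation}
with $\pi\circ i=V$ and $\psi|_{\omega'}=\wp$. Hence $H^1_{\mathrm{fl}}(K,\ker V)=\omega'^{(p)}/\wp(\omega')$, and the image
$\iota(f)\in H^1(K,A^{(p)})$ of $f\in\omega'^{(p)}$ is the class of the torsor $X_f=\psi^{-1}(f)$. We call $f$ a
\emph{Selmer element} if $X_f$ has a point over every completion. Exchanging $A$ and $A'$ gives $E'$, $i'$, $\psi'$ and
Selmer elements $g\in\omega^{(p)}$.

Let $M$ be the space of invariant differentials of $E$. It is the de Rham cohomology $H^1_{\mathrm{dR}}(A/K)$, it carries
the Gauss--Manin connection $\nabla$, and \eqref{eq:E} induces its Hodge and conjugate filtrations
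\begin{equation}\label{eq:M}
0\to\omega\to M\to(\omega')^*\to0,\qquad 0\to N\to M\xrightarrow{\ i^*\ }\omega^{(p)}\to0,\qquad N=(\omega'^{(p)})^* .
\end{equation}
We write $x\cdot m$ and $f\cdot n$ for the resulting pairings $\omega'\times M\to K$ and $\omega'^{(p)}\times N\to K$.
Each $m\in M$ has a canonical lift $\hat m$ to a differential form on $E$ relative to $\F_p$ (Lemma~\ref{lem:lift}).

Suppose that $A$ is semistable at $v$. Then we have the N\'eron lattices $\omega_v$, $\omega'_v$ and a lattice $M_v$
(\S\ref{subsec:unif}); for good reduction $M_v$ is the de Rham cohomology of the N\'eron model. Let $Y_v$ be the
character group of the toric part of the reduction of $A'$, let $\Lambda_v$ be the cocharacter group of that of $A$, and
let $\mu_v\colon Y_v\to\Lambda_v$ be the monodromy map, with the sign fixed in \S\ref{subsec:unif}. By restriction to the
tori, elements $f_v\in\omega_v'^{(p)}$ and $g_v\in\omega_v^{(p)}$ give
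\[
\bar f_v\in Y_v\otimes\bar k_v,\qquad \bar g_v\in\Hom(\Lambda_v,\bar k_v).
\]
On $Y_v\otimes\bar k_v$ the map $\wp$ is $y\otimes c\mapsto y\otimes(c^p-c)$. A \emph{root} of $\bar f_v$ is a pair
$(x,z)\in(Y_v\otimes\bar k_v)\oplus\Lambda_v$ with $\wp(x)=\bar f_v$ whose class modulo $\{(y,\mu_vy):y\in Y_v\}$ is
fixed by $\Gal(\bar k_v/k_v)$. If the tori are split, this means that $x\in Y_v\otimes k_v$, and one can take $z=0$.

\begin{theorem}\label{thm:main}
Let $A/K$ be an abelian variety, let $f\in\omega'^{(p)}$ and $g\in\omega^{(p)}$ be Selmer elements, and choose $m\in M$
with $i^*m=g$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The element $\beta_v=-\int_vP_v^*\hat m$ of $\F_p$ does not depend on $P_v\in X_f(K_v)$, it vanishes for almost
all $v$, and
\[
\langle\iota(f),\iota(g)\rangle=\sum_v\beta_v .
\]
\item Let $A$ be semistable at $v$. Over $K_v$ one can write $f=f_v+\wp(a_v)$ and $g=g_v+\wp(b_v)$ with $f_v$, $g_v$
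integral, $\bar f_v$ has a root $(x_v,z_v)$, and $g_v=i^*m_v$ for some $m_v\in M_v$. For all such choices,
$\nabla(m-m_v+b_v)$ has values in $N$, and
\begin{equation}\label{eq:main}
\beta_v=\int_v\Bigl(f\cdot\nabla(m-m_v+b_v)+a_v\cdot\nabla m_v\Bigr)+\Tr_{k_v/\F_p}\,\bar g_v(\mu_vx_v-z_v).
\end{equation}
\item Suppose that $A$ becomes semistable over $K_v(t^{1/e})$, where $t\in K$ is a uniformiser at $v$ and $p\nmid e$.
Then $e\beta_v$ is the right-hand side of \eqref{eq:main} formed over that field. If $p>2\dim A+1$, this applies to
every place.
\end{enumerate}
\end{theorem}

The choices in (b) are made by linear algebra over $\F_p$, and the existence of $f_v$ and of a root is exactly the
Selmer condition at $v$ (Proposition~\ref{prop:local}). So in the absence of wild places both the Selmer groups and the
pairing can be computed without finding any point of $A$ or of a covering. In the situation of \eqref{eq:shukla}, and
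for all types of reduction, part (a) reads as follows.

\begin{corollary}\label{cor:two}
Let $p=2$ and $A\colon y^2+xy=x^3+ax^2+b$. Let $\chi,\chi'$ be Selmer characters with Artin--Schreier representatives
$\alpha,\alpha'\in K$. Choose $R_v\in A(K_v)$ with Kummer class $\chi_v$ and $x(R_v)\neq0,\infty$, and $h_v\in K_v$ with
$h_v^2+h_v=\alpha+b/x(R_v)^2$. Then
\[
\langle\iota(\chi),\iota(\chi')\rangle=\sum_v\int_v\alpha'\Bigl(\frac{dx(R_v)}{x(R_v)}+h_v\frac{db}b\Bigr).
\]
\end{corollary}

\subsection{The idea of the proof}
The pairing is the sum of the local values of a Brauer class on $X_f$. In characteristic $p$ a differential form
relative to $\F_p$ defines a Brauer class, whose local values are residues. The class we need turns out to be that of
$\hat m|_{X_f}$, so the choice of $m$ takes the place of the norm equation. An integral form has no residue at an integral
point. At a good place we may therefore subtract $\hat m_v$ from $\hat m$. Modulo the Cartier operator, what is left comes
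from the base of the fibration $\psi$, and $\psi(P_v)=f$ is known without knowing $P_v$. At a semistable place $\hat m_v$
has a logarithmic pole, which gives the last term of \eqref{eq:main}.

\subsection{Serre duality, and elliptic curves}
If $A$ is semistable, the lattices above define vector bundles $\underline\omega$, $\underline\omega'$, $\underline M$,
$\underline N$ on $C$. If $H^1(C,\underline\omega')=0$, every Selmer class is represented by a global section $f$ of
$\underline\omega'^{(p)}$, since the polar parts of the $a_v$ then come from one element of $\omega'$; the same holds for
$g$. We write $d$ for the canonical connection on a Frobenius pull-back.

\begin{corollary}\label{cor:serre}
Let $A$ have good reduction everywhere, or more generally semistable reduction with split tori and all $\mu_v$ divisible
by $p$. Let $\partial\colon H^0(C,\underline\omega^{(p)})\to H^1(C,\underline N)$ be the connecting map of the conjugate
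filtration. For Selmer elements $f,g$ which are global sections,
\[
\langle\iota(f),\iota(g)\rangle=\Tr_{\F_q/\F_p}(df\cup\partial g),\qquad df\cup\partial g\in H^1(C,\Omega^1_C)=\F_q .
\]
\end{corollary}

Thus a single $\F_q$-bilinear form gives the pairing on these elements over all constant field extensions of $K$.

Now let $A$ be a semistable ordinary elliptic curve, identified with $A'$ by $P\mapsto[(O)-(P)]$. At a supersingular
place choose a minimal Weierstrass equation, with invariant differential $\eta_0$, and regard $f,g$ as functions by means
of the basis $\eta_0^{(p)}$. Define $H$ and $B$ through the relative Cartier operator:
\[
\Cr(\eta_0)=H\eta_0^{(p)},\qquad \Cr(x\eta_0)=B\eta_0^{(p)}.
\]
For $p=2$ one has $(H,B)=(a_1,a_3)$. For odd $p$ and $y^2=\phi(x)$, they are the coefficients of $x^{p-1}$ and $x^{p-2}$ in
$\phi^{(p-1)/2}$. At a multiplicative place let $\bar f_v,\bar g_v\in\bar k_v$ be the values of $f,g$ with respect to the
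differential $du/u$ of the Tate curve, and let $v(\Delta)$ be the valuation of the minimal discriminant.

\begin{theorem}\label{thm:ell}
For Selmer elements $f,g\in H^0(C,\underline\omega^{(p)})$,
\[
\langle\iota(f),\iota(g)\rangle=\sum_{v\ \mathrm{multiplicative}}v(\Delta)\Tr_{k_v/\F_p}(x_v\bar g_v)
\ -\sum_{v\ \mathrm{supersingular}}\int_v\frac{g\,df}{HB}.
\]
Here $x_v^p-x_v=\bar f_v$, and $x_v^{|k_v|}=x_v$ or $-x_v$ according as the reduction is split or not. There is one
exception: if $p=2$, the reduction is non-split and $v(\Delta)$ is even, the term at $v$ is
$\frac12v(\Delta)\Tr(\bar f_v)\Tr(\bar g_v)$.
\end{theorem}

\subsection{The distribution of the pairing}
For $p=2$ the first sum in Theorem~\ref{thm:ell} is an Artin symbol of the discriminant, in a field which depends on the
two characters but not on the curve. This allows us to let the curve vary.

\begin{theorem}\label{thm:equi}
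Let $p=2$, $r\geq2$ and $\epsilon>0$. Let $\fh$ be an effective divisor of degree $d$, and let $\chi_1,\dots,\chi_r$ be
linearly independent quadratic characters of conductor at most $2\fh$. Consider the elliptic curves over $K$ with reduced
minimal discriminant, whose Hasse invariant has divisor $\fh$, and whose Verschiebung Selmer group contains all the
$\chi_j$. For $d$ large such curves exist, and each alternating $r\times r$ matrix over $\F_2$ equals
$\bigl(\langle\iota(\chi_j),\iota(\chi_l)\rangle\bigr)_{j,l}$ for a proportion
\[
2^{-r(r-1)/2}+O_{K,r,\epsilon}\bigl(q^{-(2-\epsilon)d}\bigr)
\]
of them.
\end{theorem}

\subsection{An example}
One would like a formula in the invariants of Theorem~\ref{thm:main}(b) at the wild places too. There is none, even if
the $p$-torsion and the component groups are added to the data.

\begin{proposition}\label{prop:wild}
Let $K=\F_8(S)$ and $b=S^4+S^3+\varrho$, where $\varrho^3+\varrho+1=0$. For $a\in\{0,1\}$ let
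$A_a\colon y^2+xy=x^3+ax^2+b$. These curves are semistable outside $\infty$. There are compatible identifications of their
group schemes of $2$-torsion, of their de Rham cohomology with its connection, filtrations and lattices, of their monodromy
maps, of their component groups, and of their Verschiebung Selmer groups. Under these identifications the two
Cassels--Tate pairings are different.
\end{proposition}

\subsection{What is new, and relation to earlier work}
The resolution of $\ker V$ by $\wp$ is due to Artin and Milne \cite{AM}, and the local conditions of $V$-descent on elliptic
curves were studied by Kramer \cite{Kr}, Voloch \cite{Vo} and Ulmer \cite{Ul}. The relation between $p$-curvature and the
Brauer class of a differential form, on which Theorem~\ref{thm:main}(a) rests, is familiar from \cite{BB,OV}. The map
$P\mapsto P^*\hat m$ is a form of the Manin map (cf.\ \cite{BV}), and logarithmic poles of a related map at semistable
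places appear in R\"ossler's work on Frobenius descent \cite{Ro}. That $p$-primary Selmer and Brauer groups can be
described by de Rham and crystalline cohomology is the principle behind \cite{Mi,KT}. Over number fields, McCallum
\cite{Mc} reduced certain Cassels--Tate pairings to local ones under a splitting hypothesis (see also \cite[\S6.2]{MS}),
and Smith \cite{Sm} used governing fields to study the pairing in families of quadratic twists.

As far as we know, the results stated above are new, the main point being \eqref{eq:main}. Like \eqref{eq:shukla}, they
concern the part of $\Sha$ killed by $V$; we do not treat the rest of the $p$-primary part.

\subsection{Organisation}
The forms $\hat m$ are constructed in \S\ref{sec:prelim}. Theorem~\ref{thm:main}(a) is proved in \S\ref{sec:pairing}, and
parts (b), (c) and Corollary~\ref{cor:serre} in \S\ref{sec:local}. Section~\ref{sec:ell} contains the proofs of
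Corollary~\ref{cor:two}, Theorem~\ref{thm:ell} and Proposition~\ref{prop:wild}, and \S\ref{sec:equi} that of
Theorem~\ref{thm:equi}.

\section{Notation and conventions}\label{sec:notation}
We write $\cO_v$ and $k_v$ for the valuation ring and residue field of $K_v$, and $\Ks$ for a separable closure of $K$.
The coboundary of Galois cochains is denoted by $\delta$. Vector spaces are also regarded as vector groups.

Let $R$ be $K$, $K_v$, a separable algebraic extension of one of these, $\bar k_v((t))$, $k_v[[t]]$ or $\bar k_v[[t]]$.
Then $\Omega_R=\Omega^1_{R/\F_p}$ is free on one generator $dt$. On a smooth $R$-scheme $Z$ we distinguish \emph{absolute}
forms, taken over $\F_p$, from \emph{relative} forms, taken over $R$. There is an exact sequence
\begin{equation}\label{eq:abs}
0\to\cO_Z\,dt\to\Omega^1_{Z/\F_p}\to\Omega^1_{Z/R}\to0,\qquad\zeta\mapsto\zeta^\rel .
\end{equation}
Let $\Fr\colon Z\to Z^{(p)}$ be the relative Frobenius and $W\colon Z^{(p)}\to Z$ the projection. As $W^*dt=0$, a relative
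form $\theta$ on $Z$ has an absolute pull-back $W^*\theta$, which lifts $\theta^{(p)}$. By linearity this gives a splitting
$\eta\mapsto\eta^\can$ of \eqref{eq:abs} for $Z^{(p)}$, functorial in $Z$. All this applies equally to smooth rigid spaces
over $K_v$ or $\bar k_v((t))$, whose affinoid algebras are finite over their subrings of $p$-th powers.

We write $\Ca$ for the absolute Cartier operator, and $\Cr$ for the relative one, which sends closed relative forms on $Z$
to relative forms on $Z^{(p)}$ \cite[\S7]{Ka70}. For a closed relative form $\theta$ and a closed absolute form $\zeta$,
\begin{equation}\label{eq:cartier}
\Ca(W^*\theta)=(\Cr\theta)^\can,\qquad \Cr(\zeta^\rel)=\bigl((\Ca\zeta)^\rel\bigr)^{(p)}.
\end{equation}
It suffices to check this at the generic points, on exact forms and on the forms $c\,u^p\dlog u'$ with $c\in R$
(respectively $c=1$), where it is immediate. The operator $\Ca$ commutes with pull-back, and
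$\int_v\Ca\eta=\int_v\eta$. If $R$ is a separably closed field, then $1-\Ca$ is surjective on $\Omega_R$, because
$(1-\Ca)(y^p\,dt/t)=(y^p-y)\,dt/t$, and its kernel is $\dlog R^\times$ by Cartier's theorem.

\section{Preliminaries}\label{sec:prelim}
In this section $A$ is an abelian variety over a field $F$ as in \S\ref{sec:notation}.

\subsection{The universal extension}\label{subsec:E}
The universal vector extension $E'$ of $A'=\Pic^0A$ classifies line bundles on $A$, algebraically equivalent to zero, with
an integrable connection \cite[Ch.~I]{MM}. Over a separably closed field its points are the pairs $(D,\theta)$, modulo the
pairs $(\dv u,\dlog u)$. Here $D$ is a divisor algebraically equivalent to zero, and $\theta$ is a closed rational relative
form such that $\theta-\dlog u$ is regular wherever $u$ is an equation of $D$. Put
\[
\psi'(D,\theta)=\theta^{(p)}-\Cr\theta\in\omega^{(p)},\qquad i'[D_1]=(\Fr^*D_1,0)\quad\text{for }[D_1]\in\Pic^0A^{(p)}.
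\]
The first map is the $p$-curvature \cite[\S7.1]{Ka72}, and the second is the pull-back by Frobenius with its canonical
connection. Both are homomorphisms of group schemes, defined for abelian schemes over any base of characteristic $p$. By
Cartier descent \cite[Thm.~5.1]{Ka70}, $i'$ is an isomorphism onto $\ker\psi'$. Its composite with $E'\to A'$ is the dual of
Frobenius, which is the Verschiebung. On the invariant differentials of a smooth commutative group $\Cr$ equals $V^*$, both
being the transpose of the $p$-th power map of the Lie algebra. So $\psi'|_\omega=\wp$, which is surjective.

Applied to the dual variety this gives \eqref{eq:E}. Inside $E$ we have
\[
G:=A^{(p)}\cap\omega'=\ker V=\ker\wp,\qquad E=(A^{(p)}\times\omega')/G,
\]
with $G$ embedded antidiagonally. Since $p(D,\theta)=(\Fr^*W^*D,0)$, multiplication by $p$ on $E$ is
$i\circ\Fr\circ\pi=i\circ\pi^{(p)}\circ\Fr$. Hence the Verschiebung of $E$ is $i\circ\pi^{(p)}$, and
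\begin{equation}\label{eq:CM}
\Cr m=\pi^{(p)*}\,i^*m\qquad(m\in M).
\end{equation}
We regard $\omega$ as a subspace of $M$ through $\pi^*$; then $i^*b=Hb$ for $b\in\omega$.

\subsection{Absolute lifts of invariant differentials}
A form $\zeta$ on a commutative group is \emph{additive} if its pull-back by the group law is
$\mathrm{pr}_1^*\zeta+\mathrm{pr}_2^*\zeta$. A relative form is additive if and only if it is invariant. An absolute form on
$\omega'$ is \emph{linear} if, in linear coordinates, it is $\sum_j(c_j\,dx_j+c'_jx_j\,dt)$ with $c_j,c'_j\in F$.

\begin{lemma}\label{lem:lift}
Every $m\in M$ has a unique lift to an additive absolute form $\hat m$ on $E$ whose restriction to $\omega'$ is linear.
\end{lemma}

\begin{proof}
By \eqref{eq:abs} the local lifts of $m$ form a $\Ga$-torsor $\mathcal T$ on $E$. Its pull-back to a smooth $F$-scheme is the
torsor of lifts of the pull-back of $m$. As $m$ is additive, $\mathcal T$ is therefore a commutative extension of $E$ by
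$\Ga$, and its splittings are the additive lifts of $m$.

The linear lifts of $m|_{\omega'}$ are splittings of $\mathcal T$ over $\omega'$, and they form a torsor under $(\omega')^*$.
Each of them descends $\mathcal T$ to an extension of $A$ by $\Ga$. Changing the lift by $\lambda\in(\omega')^*$ changes the
class of that extension by $\pm\lambda_*E$. By universality $\lambda\mapsto\lambda_*E$ is a bijection onto $\Ext^1(A,\Ga)$. So
exactly one linear lift extends to a splitting over $E$, and it does so uniquely because $\Hom(A,\Ga)=0$.
\end{proof}

By uniqueness, $m\mapsto\hat m$ is $F$-linear and commutes with separable extension of $F$. As $m$ is closed,
$d\hat m=dt\wedge m_1$ for a relative form $m_1$. This form is additive, so it lies in $M$. We define a connection by
$\nabla m=m_1\otimes dt$.

\begin{lemma}\label{lem:props}
Let $m\in M$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
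\item $i^*\hat m=(i^*m)^\can$.
\item On $\omega'$ one has $\hat m=d(x\cdot m)-x\cdot\nabla m$.
\item $\nabla$ preserves $N$, and $d(f\cdot n)=df\cdot n+f\cdot\nabla n$ for $f\in\omega'^{(p)}$ and $n\in N$.
\item Let $\nu\in M$ and $b\in\omega$ satisfy $i^*\nu=b^{(p)}$. Then $\nabla\nu\in N\otimes\Omega_F$, the absolute form
$\zeta=\hat\nu+\psi\cdot\nabla\nu$ on $E$ is closed, and $\Ca\zeta=\hat b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides are additive lifts of $i^*m$, and $\Hom(A^{(p)},\Ga)=0$.

(ii) By linearity the restriction is $d(x\cdot m)+\lambda(x)\,dt$ with $\lambda\in(\omega')^*$. Applying $d$ gives
$x\cdot m_1=-\lambda(x)$.

(iii) Let $e_j$ be a basis of $\omega'$ and write $\psi=\sum\psi_je_j^{(p)}$. The forms $n_j=(d\psi_j)^\rel$ are the basis of
$N$ dual to the $e_j^{(p)}$. The form $d\psi_j$ is additive, and it is linear on $\omega'$ because $d(x_j^p)=0$. So
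$\hat n_j=d\psi_j$ and $\nabla n_j=0$.

(iv) Write $\nabla\nu=n\otimes dt$. By (i), $i^*\hat\nu=W^*b$ is closed, so $i^*n=0$ and $n\in N$. Then
$d\zeta=dt\wedge n+n\wedge dt=0$. The form $\zeta$ is additive, hence so is $\Ca\zeta$. By \eqref{eq:cartier} and
\eqref{eq:CM}, $((\Ca\zeta)^\rel)^{(p)}=\Cr\nu=b^{(p)}$, so $\Ca\zeta$ lifts $b$. On $\omega'$ we have
\[
\zeta=d(x\cdot\nu)+\lambda(x)\,dt+\sum_jc_jx_j^p\,dt
\]
with $\lambda$ linear and $c_j\in F$. Here $\lambda=0$, since $\zeta$ is closed. Thus $\Ca\zeta$ restricts to the linear form
$\sum_jx_j\,\Ca(c_j\,dt)$, and Lemma~\ref{lem:lift} gives $\Ca\zeta=\hat b$.
\end{proof}

\begin{remark}
If $s_j$ are local sections of $\pi$, the \v Cech--de Rham cocycle $(s_j^*m,\ (s_j-s_l)\cdot m)$ gives the usual isomorphism
$M\simeq H^1_{\mathrm{dR}}(A/F)$. Replacing $s_j^*m$ by $s_j^*\hat m$ lifts it to an absolute cochain, whose differential is,
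by (ii), the product of $dt$ with the cocycle of $m_1$. So $\nabla$ is the Gauss--Manin connection. The proofs below use only
the definition given here.
\end{remark}

\section{The homogeneous-space pairing}\label{sec:pairing}

\subsection{The definition}\label{subsec:def}
Let $X$ be an everywhere locally soluble torsor under an abelian variety over $K$, put $X_\s=X\times_K\Ks$, and let $a'$ be
an element of $\Sha$ of the dual variety. Represent $a'$ by a cocycle $\sigma\mapsto[D_\sigma]\in\Pic^0(X_\s)$, and let $w$ be a
$2$-cocycle with values in $\Ks(X)^\times$ such that $\dv w$ is the coboundary of $(D_\sigma)$. Then
\begin{equation}\label{eq:def}
\langle[X],a'\rangle=\sum_v\inv_vw(P_v),
\end{equation}
where $P_v\in X(K_v)$ avoids the zeros and poles of $w$. Each term is independent of $P_v$, and almost all terms vanish. See
\cite{PS}, and \cite[Def.~4.2, Lemma~4.3]{Sh} for this form of the definition.

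We normalise invariants as in \cite[XIV, \S5]{Se} and \cite[\S10]{Sh}, so that Schmid's formula takes the following form.

\begin{fact}\label{fact:schmid}
Let $c\in K_v$, $t\in K_v^\times$ and $y^p-y=c$, and let $\tilde\chi(\sigma)\in\{0,\dots,p-1\}$ represent $\sigma y-y$. The
$2$-cocycle $t^{\delta\tilde\chi/p}$ has invariant $\int_vc\,dt/t$.
\end{fact}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
\begin{proof}
Put $X=X_f$.

\emph{Step 1: absolute pairs.} On a smooth variety $Z$ over $\Ks$ consider pairs $(D,\theta)$, where $D$ is a divisor and
$\theta$ is a closed rational \emph{absolute} form such that $\theta-\dlog u$ is regular wherever $u$ is an equation of $D$. Let
$\mathcal P(Z)$ be the group of these pairs modulo the pairs $(\dv u,\dlog u+c)$ with $c\in\Omega_{\Ks}$. Pull-back gives a
Galois-equivariant homomorphism
\[
W^*\colon E'(\Ks)\to\mathcal P(A^{(p)}_\s),\qquad W^*i'[D_1]=(pD_1,0);
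\]
the formula holds because $\Fr\circ W$ is the absolute Frobenius.

We claim that translations fix the image of $W^*$ pointwise. Let $(D_0,\theta_0)$ represent a point of $E'(\Ks)$ and let
$P\in A^{(p)}(\Ks)$. We may assume that $D_0$ avoids $O$ and $W(P)$. Let $\Sigma$ be the pull-back by the group law minus
$\mathrm{pr}_1^*+\mathrm{pr}_2^*$. Then $\Sigma D_0=\dv u$ for a function $u$ on $A_\s\times A_\s$. The relative form
$\Sigma\theta_0-\dlog u$ is regular and restricts to zero on both axes, so it is zero. Apply $W^*$ and restrict to
$A^{(p)}_\s\times\{P\}$. This shows that the translate of $W^*(D_0,\theta_0)$ by $P$ differs from it by a pair
$(\dv u_P,\ \dlog u_P+P^*W^*\theta_0)$, which proves the claim.

A point $P_0\in X(\Ks)$ identifies $A^{(p)}_\s$ with $X_\s$. By the claim, the resulting map $E'(\Ks)\to\mathcal P(X_\s)$ does not
depend on $P_0$. It is therefore Galois-equivariant.

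\emph{Step 2: the cocycle.} As $\psi'$ is smooth and surjective, there is $Q\in E'(\Ks)$ with $\psi'(Q)=g$. Write
$\sigma Q-Q=i'[D_\sigma]$, with divisors $D_\sigma$ on $X_\s$; the cocycle $[D_\sigma]$ represents $\iota(g)$. Let $(D,\theta)$
represent the image of $Q$ in $\mathcal P(X_\s)$. By \eqref{eq:cartier}, $(1-\Ca)\theta\equiv g^\can$ modulo $\Omega_{\Ks}$. By
additivity and Lemma~\ref{lem:props}(i), also $\hat m|_{X_\s}=g^\can+P_0^*\hat m$. Since $1-\Ca$ is surjective on
$\Omega_{\Ks}$, we can choose $\theta$ so that
\begin{equation}\label{eq:theta}
(1-\Ca)\theta=\hat m|_{X_\s}.
\end{equation}
By Step 1 there are $u_\sigma\in\Ks(X)^\times$ and $c_\sigma\in\Omega_{\Ks}$ with
\[
\sigma D-D=pD_\sigma+\dv u_\sigma,\qquad\sigma\theta-\theta=\dlog u_\sigma+c_\sigma .
\]
The right-hand side of \eqref{eq:theta} is defined over $K$, so $c_\sigma$ is fixed by $\Ca$. It is thus the logarithmic
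differential of a constant, and after scaling $u_\sigma$ we have $c_\sigma=0$. All these choices can be made locally constant in
$\sigma$.

Now the absolute differential of $\delta u$ vanishes, so $\delta u=w^{-p}$ for a unique cochain $w$ with values in
$\Ks(X)^\times$. By uniqueness $w$ is a cocycle, and $\dv w$ is the coboundary of $(D_\sigma)$. Hence $w$ can be used in
\eqref{eq:def}.

\emph{Step 3: evaluation.} Let $P_v\in X(K_v)$ avoid the conjugates of $D$ and of the $\dv u_\sigma$. Let $t$ be a uniformiser,
write $P_v^*\hat m=c\,dt/t$, and let $y$ and $\tilde\chi$ be as in Fact~\ref{fact:schmid}. By \eqref{eq:theta},
$P_v^*\theta=y^p\,dt/t+\dlog\gamma$ for some $\gamma$ in the separable closure of $K_v$. For $\sigma$ in the decomposition group
it follows that
\[
u_\sigma(P_v)=t^{\tilde\chi(\sigma)}\cdot\frac{\sigma\gamma}\gamma\cdot e_\sigma^p
\]
for a cochain $e$. Therefore $w(P_v)^{-1}=t^{\delta\tilde\chi/p}\,\delta e$, and Fact~\ref{fact:schmid} gives
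\[
\inv_vw(P_v)=-\int_vP_v^*\hat m .
\]
The left-hand side does not depend on $P_v$. The right-hand side is continuous in $P_v$, and the points allowed here are dense in
$X(K_v)$. So it is constant on $X(K_v)$, and the theorem follows from \eqref{eq:def}.
\end{proof}

\section{The local terms}\label{sec:local}
Let $A$ be semistable over $F=k((t))$, with $k$ finite. Put $R=k[[t]]$, $\breve F=\bar k((t))$ and $\breve R=\bar k[[t]]$, and let
$\sigma$ be the Frobenius automorphism of $\breve F/F$. We omit the index $v$ from $Y$, $\Lambda$ and $\mu$.

\subsection{Uniformisation}\label{subsec:unif}
Let $0\to T\to\cS\to\cB\to0$ and $0\to T'\to\cS'\to\cB'\to0$ be the Raynaud extensions of $A$ and $A'$. Thus $T,T'$ are tori over
$R$, the abelian schemes $\cB,\cB'$ are dual to each other, and $A^\an=\cS^\an/Y$. The N\'eron lattices are
$\omega_R=\omega_{\cS}$ and $\omega'_R=\omega_{\cS'}$. There is a valuation map
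\[
\val\colon\cS(\breve F)\to\cS(\breve F)/\cS(\breve R)=T(\breve F)/T(\breve R)=\Lambda,
\]
and $\mu=\val|_Y$ is injective. We identify a torus with its Frobenius twist by the Verschiebung. The group
$\cK=\ker(V\colon\cS^{(p)}\to\cS)$ is then also the kernel of the Verschiebung of $\cB$. As
$A^{(p),\an}=\cS^{(p),\an}/\Fr(Y)$, there is an exact sequence
\begin{equation}\label{eq:G}
0\to\cK_F\to G\to Y/pY\to0 .
\end{equation}

\begin{fact}\label{fact:dual}
The lattice $Y$ is the character group of $T'$, and \eqref{eq:G} is the generic fibre of the sequence of kernels of $\wp$ on
\[
0\to\omega_{\cB'}\to\omega'_R\to\omega_{T'}\to0 .
\]
\end{fact}

Indeed, these kernels are the Cartier duals of the Frobenius kernels of $\cB'$, $\cS'$ and $T'$ \cite[\S1]{AM}. So the statement
is the compatibility of the Weil pairing with uniformisation: $\cS[p]$ is the annihilator of $T'[p]$, the pairing induced on
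$\cB[p]\times\cB'[p]$ is the Weil pairing, and the pairing induced on $Y/pY\times T'[p]$ is evaluation. For this and the preceding
facts see \cite[Exp.~IX]{SGA7} and \cite[Chs.~II, III]{FC}.

Put $\cE=(\cS^{(p)}\times\omega'_R)/\cK$, with $\cK$ embedded antidiagonally. This is a smooth extension of $\cS$ by $\omega'_R$,
and $\cE^\an\to E^\an$ is the pull-back of $\cS^\an\to A^\an$. So
\[
E^\an=\cE^\an/Y .
\]
We define $M_R\subset M$ to be the lattice of invariant differentials of $\cE$. As $\cS^{(p)}$ is a smooth closed subgroup of
$\cE$, the map $i^*\colon M_R\to\omega_R^{(p)}$ is surjective.

By Fact~\ref{fact:dual} the maps $(P,x)\mapsto\wp(x)$ and $(P,x)\mapsto x|_{T'}$ descend to homomorphisms $\psi$ and $\xi$ on
$\cE$, and the sequence
\begin{equation}\label{eq:cE}
0\to\cS^{(p)}\to\cE\xrightarrow{(\psi,\xi)}\bigl\{(f,x)\in\omega_R'^{(p)}\times\omega_{T'}:\ f|_{T'}=\wp(x)\bigr\}\to0
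\end{equation}
is exact. A period $y\in Y\subset\cE(\breve F)$ is represented by $(P,-\gamma)$, where $V(P)=y$ and $\gamma\in G$ is the image of
$P$. Hence $\psi(y)=0$ and $\xi(y)=\pm y\otimes1$ in $Y\otimes\breve R=\omega_{T'}\otimes\breve R$. We choose the sign of the
identification of $Y$ with the character group of $T'$ so that
\begin{equation}\label{eq:period}
\xi(y)=y\otimes1 .
\end{equation}

\subsection{Points with prescribed residue}
\begin{proposition}\label{prop:local}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $f\in\psi(E(F))$, then $f=f_0+\wp(a)$, where $a\in\omega'$, $f_0\in\omega_R'^{(p)}$ and $\bar f_0$ has a root.
\item Let $f_0\in\omega_R'^{(p)}$ and let $(x,z)$ be a root of $\bar f_0$. There is $P_0\in E(F)$ with $\psi(P_0)=f_0$ such
that, for all $m\in M_R$ and $g=i^*m$,
\[
\Res P_0^*\hat m=\bar g(z-\mu x).
\]
\end{enumerate}
\end{proposition}

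\begin{proof}
\emph{Step 1: the points.} We have $\cE(\breve F)=T^{(p)}(\breve F)+\cE(\breve R)+\omega'_{\breve F}$. If $\wp(x)$ is integral, so is
$x$, because $H$ is integral and $x^{(p)}$ has $p$ times the valuation of $x$. Therefore
\[
\cE^+:=\{P\in\cE(\breve F):\psi(P)\text{ is integral}\}=T^{(p)}(\breve F)+\cE(\breve R).
\]
This group contains $Y$. Put $E^+=\cE^+/Y\subset E(\breve F)$, and let $\mathcal R$ be the quotient of
$(Y\otimes\bar k)\oplus\Lambda$ by $\{(y,\mu y)\}$. Let $\bar\xi$ be the reduction of $\xi$. By \eqref{eq:period},
$(\psi,\bar\xi,\val)$ defines a $\sigma$-equivariant homomorphism
\begin{equation}\label{eq:red}
E^+\to\bigl\{(f_0,[x,z])\in\omega_{\breve R}'^{(p)}\times\mathcal R:\ \wp(x)=\bar f_0\bigr\}.
\end{equation}
The map $\wp$ is \'etale on $\omega_{T'}$, so $x$ lifts uniquely to a solution of $\wp(x)=f_0|_{T'}$ over $\breve R$. Moreover $\psi$ and
$\xi$ vanish on $T^{(p)}$. By \eqref{eq:cE} and the smoothness of $\cS^{(p)}$, the map \eqref{eq:red} is thus surjective with kernel
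$\cS^{(p)}(\breve R)$. On this kernel $\sigma-1$ is surjective, by Lang's theorem and completeness. So \eqref{eq:red} is surjective on
$\sigma$-invariants.

Now $E(\breve F)/E^+=\omega'_{\breve F}/\omega'_{\breve R}$, whose $\sigma$-invariants are $\omega'_F/\omega'_R$. So every point of $E(F)$
is the sum of a $\sigma$-invariant point of $E^+$ and an element $a\in\omega'_F$, which proves (i). For (ii) we take $P_0\in E(F)\cap E^+$
with image $(f_0,[x,z])$.

\emph{Step 2: the polar part on $\cE(\breve R)$.} Let $c\colon\cS^{(p)}\times\omega'_R\to\cE$ be the quotient map, which is finite and
flat. By Lemma~\ref{lem:props}(i), (ii), on the generic fibre
\[
c^*\hat m=g^\can+d(x\cdot m)+\lambda(x)\,dt,\qquad\lambda\in(\omega'_F)^*,
\]
where $x$ now denotes the second coordinate. The first two terms are integral. Let $P\in\cE(\breve R)$. On an open neighbourhood of $P$
choose an integral absolute lift $\tilde m$ of $m$, and write $\hat m=\tilde m+\phi\,dt$ on its generic fibre. The form
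$g^\can+d(x\cdot m)-c^*\tilde m$ is integral and has relative part zero, so by \eqref{eq:abs} it is an integral function times $dt$. Thus
$c^*\phi-\lambda(x)$ is integral. Restricting to $\Spec R'=c^{-1}(P)$ we obtain
\begin{equation}\label{eq:polar}
P^*\hat m\equiv\lambda(x)\,dt\pmod{R'\,dt}.
\end{equation}

Take first $P=0$. Then $P^*\hat m=0$, so $\lambda$ is an integral function on $\cK$. By Fact~\ref{fact:dual}, $\cK$ is cut out in
$\omega_{\cB'}$ by equations $x_j^p=(\text{linear form})$, so the coordinates $x_j$ are part of a basis of its coordinate ring. Hence $\lambda$
is integral on $\omega_{\cB'}$. Up to an integral linear form, $\lambda$ therefore comes from a linear form $\lambda_0$ on
$\omega_{T'}\otimes F$. As $R'\cap\breve F=\breve R$, the congruence \eqref{eq:polar} becomes
$P^*\hat m\equiv\lambda_0(\xi P)\,dt$ modulo $\breve R\,dt$.

\emph{Step 3: the periods.} On $T^{(p)}$ the form $\hat m=g^\can$ is an integral combination of the logarithmic differentials of
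characters. By additivity, for all $P\in\cE^+$,
\[
P^*\hat m\equiv\bar g(\val P)\,\frac{dt}t+\lambda_0(\xi P)\,dt\pmod{\breve R\,dt}.
\]
For $P=y\in Y$ the left-hand side is zero, since $\hat m$ comes from $E$. By \eqref{eq:period},
$\lambda_0(y)\equiv-\bar g(\mu y)/t$ modulo $\breve R$. As $Y$ spans $\omega_{T'}\otimes\breve R$, we conclude that
$\Res P^*\hat m=\bar g(\val P-\mu\bar\xi P)$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b), (c)}
\begin{proof}
(b) The choices are possible by Proposition~\ref{prop:local}(i) for $A$ and $A'$, and by the surjectivity of $i^*$ on $M_v$. Let $P_0$ be the
point attached to $f_v$ and $(x_v,z_v)$ by Proposition~\ref{prop:local}(ii). Then $P=P_0+a_v$ lies in $X_f(K_v)$. By additivity and
Lemma~\ref{lem:props}(ii),
\[
-\int_vP^*\hat m_v=\Tr_{k_v/\F_p}\bar g_v(\mu_vx_v-z_v)+\int_va_v\cdot\nabla m_v .
\]
Put $\nu=m-m_v+b_v$. Then $i^*\nu=\wp(b_v)+Hb_v=b_v^{(p)}$, so Lemma~\ref{lem:props}(iv) applies. Pull it back by $P$, and use
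$\psi(P)=f$ and $\int_v\Ca\eta=\int_v\eta$. This gives $\int_vP^*\hat\nu+\int_vf\cdot\nabla\nu=\int_vP^*\hat b_v$, that is,
\[
-\int_vP^*(\hat m-\hat m_v)=\int_vf\cdot\nabla\nu .
\]
The sum of the two displayed identities is \eqref{eq:main}.

(c) The elements $f,g$ remain Selmer elements over $K(t^{1/e})$. Let $v'$ be the place of that field above $v$. Computing
$\beta_{v'}$ with a point of $X_f(K_v)$ gives $\beta_{v'}=e\beta_v$, and (b) applies at $v'$. If $p>2\dim A+1$, choose an odd prime $\ell$
which is a primitive root modulo $p$. Then $p$ does not divide the order of $\mathrm{GL}_{2\dim A}(\F_\ell)$, so $K_v(A[\ell])$ is tamely
ramified, of ramification index $e$ say. By Raynaud's criterion \cite[Exp.~IX, 4.7]{SGA7}, $A$ is semistable over this field. It is then
semistable over $K_v(t^{1/e})$, which has the same maximal unramified extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:serre}]
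Take $a_v=b_v=z_v=0$. The last term of \eqref{eq:main} vanishes, and by Lemma~\ref{lem:props}(iii),
$\beta_v=\int_vdf\cdot(m_v-m)$. The adele $(m_v-m)_v$ represents $\partial g$, and the isomorphism $H^1(C,\Omega^1_C)=\F_q$ is the sum of the
residues.
\end{proof}

\section{Elliptic curves}\label{sec:ell}

\subsection{Proof of Corollary~\ref{cor:two}}
\begin{proof}
In the basis $dx/x$ of $\omega=\omega'$ we have $H=1$. So $\wp(s)=s^2+s$ for the coordinate $s$ on $\omega'$, and we can take $f=\alpha$,
$g=\alpha'$ and $m=\alpha'\,dx/x$. Let $X$ be the abscissa on $A^{(2)}$. The Verschiebung is given by $x=X+b/X$, and the non-zero element of
$G$ acts on $A^{(2)}\times\omega'$ by $X\mapsto b/X$, $s\mapsto s+1$ \cite[Lemmas~3.2, 3.3]{Sh}. The function
\[
h=s+\frac b{X^2+b}
\]
is invariant. It is a fibre coordinate on $E$ over $\{x\neq0,\infty\}$, and $\psi=h^2+h+b/x^2$. So $(R_v,h_v)$ is a point of $X_f(K_v)$. As
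absolute forms on $A^{(2)}\times\omega'$,
\[
\frac{dx}x+h\,\frac{db}b=\frac{dX}X+s\,\frac{db}b .
\]
The right-hand side is regular, additive, and linear on $\omega'$, because $dX/X=W^*(dx/x)$. Since $A^{(2)}\times\omega'\to E$ is \'etale, the
left-hand side is the canonical lift of $dx/x\in M$. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ell}}
\begin{proof}
Fix a Weierstrass equation and put $z=-x/y$. The points of $E$ above $P\neq O$ are the pairs
\[
\Bigl((O)-(P),\ \Bigl(w-\frac{y+y(P)+a_1x(P)+a_3}{x-x(P)}\Bigr)\eta_0\Bigr).
\]
This defines a fibre coordinate $w$ on $E$ over $A\smallsetminus\{O\}$. As $P$ tends to $O$, the fraction is $1/z(P)$ plus a regular term, so
$w-1/z$ is regular along the fibre above $O$. Since $x\eta_0=(z^{-2}+O(1))\,dz$, the relative form $\eta_1=dw+x\eta_0$ is regular on $E$. It is
invariant under $\omega'$, so its coefficients in a basis of $M$ are regular functions on $A$, hence constant. Thus $\eta_0,\eta_1$ is a basis of
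$M$. For a minimal equation at a good place it is, in the same way, a basis of $M_v$.

By \eqref{eq:CM}, $i^*\eta_0=H\eta_0^{(p)}$ and $i^*\eta_1=B\eta_0^{(p)}$. So $N$ is spanned by $n=B\eta_0-H\eta_1$. If $s$ is the coordinate on
$\omega'$, then $n$ restricts to $-H\,ds$, as does the relative differential of $\psi=s^p-Hs$. Since $H\neq0$, it follows that $n$ is the basis of
$N$ dual to $\eta_0^{(p)}$.

Take $m=(g/H)\eta_0\in\omega$ and $a_v=b_v=0$. Away from the supersingular places $m$ is integral, and with $m_v=m$ the first term of
\eqref{eq:main} vanishes. At a supersingular place $B$ is a unit, because $i^*$ is surjective on $M_v$. There we take $m_v=(g/B)\eta_1$, so that
$m-m_v=(g/HB)\,n$. By Lemma~\ref{lem:props}(iii), $\beta_v=-\int_vg\,df/(HB)$.

Let $v$ be multiplicative. Over $\breve F$ the curve is a Tate curve $\Gm/\mathsf q^\Z$, with $\eta_0=du/u$, and $\cE=\Gm\times\Ga$ has coordinates
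$(u,\xi)$. The period above $\mathsf q$ is $(\mathsf q,\gamma)$ with $\gamma=\pm1$, and we must find the sign. We have $w=\xi+\zeta(u)$, where
$\zeta$ is meromorphic on $\Gm$, has poles only on $\mathsf q^\Z$, has polar part $1/(u-1)$ at $u=1$, and satisfies
$\zeta(\mathsf qu)=\zeta(u)-\gamma$. The basic theta function satisfies $\Theta(\mathsf qu)=-u^{-1}\Theta(u)$, so $u\Theta'/\Theta$ has the same
properties with $1$ in place of $\gamma$. The difference of the two functions is holomorphic on $\Gm$, and its constant Laurent coefficient is
unchanged by $u\mapsto\mathsf qu$. Hence $\gamma=1$.

So $Y_v=\Lambda_v=\Z$, the map $\mu_v$ is multiplication by $v(\Delta)$, and $\bar f_v,\bar g_v$ are the elements of the statement. Frobenius acts on
both lattices by $1$ in the split case and by $-1$ otherwise. If $x_v$ is as in the statement, $(x_v,0)$ is a root and gives the asserted term. Such
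an $x_v$ exists in the split case by the Selmer condition. It exists in the non-split case with $p$ odd, because $\wp$ is then bijective on
$\{x:x^{|k_v|}=-x\}$. In the non-split case with $p=2$, a root $(x,z)$ satisfies
\[
-2z=v(\Delta)\,y,\qquad y\equiv x^{|k_v|}-x=\Tr(\bar f_v)\pmod2
\]
for some $y\in\Z$. If $v(\Delta)$ is odd, this forces $x\in k_v$. If $v(\Delta)$ is even, then
$\mu_vx-z=\frac12v(\Delta)\Tr(\bar f_v)$, which gives the exceptional term.
\end{proof}

\subsection{A wild example: proof of Proposition~\ref{prop:wild}}
\begin{proof}
Write $\chi_c$ for the Artin--Schreier class of $c$, and $\Tr=\Tr_{\F_8/\F_2}$. The curve $A_0$ is studied in \cite[Thm.~1.12, \S6.2, \S9.7]{Sh},
where the following is shown. The polynomial $b$ defines one place $v_b$, of degree $4$. The bad fibres of $A_0$ are of type $\mathrm I_1$ at $v_b$
and of type $\mathrm I_0^*$ at $\infty$, and $A_0^{(2)}$ has type $\mathrm{II}$ at $\infty$. The classes $\chi_1,\chi_{\varrho S},\chi_{\varrho^2S}$
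are trivial at $v_b$, and they form a basis both of the Selmer group and of the Kummer image at $\infty$. Finally
$\langle\iota(\chi_{\varrho S}),\iota(\chi_{\varrho^2S})\rangle=1$.

The curve $A_1$ is the twist of $A_0$ by the constant quadratic extension, which is unramified everywhere and split at $v_b$. The automorphism $-1$ acts
trivially on the $2$-torsion, on $M$, and on the component groups of $A_0$ and $A_0^{(2)}$, which are killed by $2$. This gives the identifications
other than that of the Selmer groups, and shows that the Kummer images agree at the finite places.

The Kummer images at $\infty$ have the same order, since by \cite[Lemma~9.2]{Sh} the order is determined by the Tamagawa numbers and N\'eron
differentials of the curve and of its Frobenius twist. Let $\lambda^3+\lambda+1=0$, $c\in\F_8$ and $x=\lambda S+c$. Modulo $\wp(K_\infty)$,
\[
x+1+b/x^2\equiv(\lambda+\lambda^{-1}+\lambda^{-2})S+c+1+c/\lambda^2=c(1+\lambda^{-2})+1 .
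\]
So $x$ is the abscissa of a point of $A_1(K_\infty)$ when $\Tr(c(1+\lambda^{-2}))=1$, and its Kummer class is $\chi_{x+1}$
\cite[Lemma~3.5]{Sh}. Since $1+\lambda^{-2}\notin\F_2$, both values of $\Tr(c)$ occur. Hence the Kummer images at $\infty$ agree, and so do the Selmer
groups.

We evaluate the pairing of $\chi_{\varrho S}$ and $\chi_{\varrho^2S}$ for $A_1$ by \eqref{eq:shukla}. The element $t_0=\varrho^3(S+1)$ of
\cite[\S6.2]{Sh} depends only on $b$ and $\chi_{\varrho^2S}$. The term at $v_b$ vanishes because both characters are trivial there, and the terms at the
other finite places vanish by \cite[Lemma~5.7]{Sh}. At $\infty$ take $\lambda=\varrho$ and $c=\varrho^3$. This is allowed since
$c(1+\lambda^{-2})=1$, and $\chi_{x+1}=\chi_{\varrho S}$ since $\Tr(\varrho^3+1)=0$. Then $x+t_0=S$, and the pairing is
$\int_\infty\varrho^4S\,dS/S=0$.
\end{proof}

\section{The distribution of the pairing: proof of Theorem~\ref{thm:equi}}\label{sec:equi}
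\begin{proof}
We write $L(D)$ for Riemann--Roch spaces. Implied constants depend only on $K$, $r$ and $\epsilon$. We take $d$ so large that
$H^1(C,\cO(j\fh))=0$ for $j\geq1$.

\emph{Step 1: the governing field.} The bound on the conductor says that $\chi_j$ has, at each place, an Artin--Schreier representative with poles bounded
by $2\fh$. As $H^1(C,\cO(\fh))=0$, it has a global representative $\alpha_j\in L(2\fh)$. Let $K'$ be generated over $K$ by elements with
\[
\wp(\theta_j)=\alpha_j,\qquad\wp(\zeta_{jl})=\alpha_l\theta_j\quad(j<l).
\]
This extension is Galois and unramified outside $\fh$. It is a tower of boundedly many Artin--Schreier extensions defined by functions of degree $O(d)$, so
its genus is $O(d)$. For $\sigma\in\Gamma=\Gal(K'/K)$ write $\sigma\zeta_{jl}=\zeta_{jl}+\chi_j(\sigma)\theta_l+\gamma_{jl}(\sigma)$. Then
\begin{equation}\label{eq:heis}
\gamma_{jl}(\sigma\sigma')=\gamma_{jl}(\sigma)+\gamma_{jl}(\sigma')+\chi_l(\sigma)\chi_j(\sigma'),
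\end{equation}
and the common kernel $\Gamma_0$ of the $\chi_j$ is central.

The Hasse invariant identifies the Hodge bundle of each of our curves with $\cO(\fh)$. So the curve has a Weierstrass equation with $a_1=1$ and
$a_j\in L(j\fh)$. The number of these equations is the same for all the curves, as their automorphism groups have order $2$. The minimal discriminant is
$\fd=\dv\Delta+12\fh$, where
\[
\Delta=a_3^4+a_3^3+a_3a_4+a_4^2+a_3^2a_2+a_6 .
\]
For $\fd$ to be reduced, $a_3$ must generate $\cO(3\fh)$ along $\fh$, and then $\fd$ is prime to $\fh$. Conversely an equation with $\fd$ reduced is minimal
and semistable. It suffices to prove the assertion, uniformly, for each fixed pair $(a_3,a_4)$ with $a_3$ of this kind.

By Proposition~\ref{prop:local} and the proof of Theorem~\ref{thm:ell}, all the $\chi_j$ are Selmer if and only if the Frobenius element $\sigma_v$ lies in
$\Gamma_0$ for every $v\mid\fd$. In that case $\gamma_{jl}(\sigma_v)=\Tr_{k_v/\F_2}(\alpha_l\theta_j)$, and Theorem~\ref{thm:ell} gives
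\begin{equation}\label{eq:artin}
\langle\iota(\chi_j),\iota(\chi_l)\rangle=c_{jl}+\sum_{v\mid\fd}\gamma_{jl}(\sigma_v)\qquad(j<l),
\end{equation}
where $c_{jl}$ does not depend on $a_2$ and $a_6$. These entries determine the matrix, which is alternating \cite[Cor.~1.4]{Sh}.

\emph{Step 2: the discriminants.} As $a_2$ and $a_6$ vary, $\Delta$ is uniformly distributed on a coset $\Delta_0+U$, where
$U=a_3^2L(2\fh)+L(6\fh)$. We have $L(6\fh)\subseteq U\subseteq L(8\fh)$ and $[U:L(6\fh)]\gg q^{2d}$. The elements of $U/\Delta_0$ vanish on $4\fh$, so
$1+U/\Delta_0$ is a group of one-units modulo $6\fh$. It injects into the ray class group modulo $6\fh$, and its index $I$ in the part of degree zero is
$O(q^{4d})$. Since $U$ contains $L(6\fh)$, the map $\Delta\mapsto\fd$ is a bijection from $\Delta_0+U$ onto the set of effective divisors in a coset
$\mathfrak c$ of this group.

By the Riemann hypothesis for ray class characters, $\mathfrak c$ contains $q^{12d}/(12dI)+O(q^{6d})$ prime divisors. As $\Delta/a_3^4\equiv1$ modulo $2\fh$,
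every divisor in $\mathfrak c$ is divisible by $2$ in the ray class group modulo $2\fh$. So the Frobenius elements of these primes lie in $\Gamma_0$. The number
of reduced $\fd\in\mathfrak c$ for which all the $\chi_j$ are Selmer is therefore
\begin{equation}\label{eq:lower}
\gg q^{8d}/d .
\end{equation}

\emph{Step 3: character sums.} Let $\gamma$ be a non-empty sum of distinct $\gamma_{jl}$. Define a class function $\tau$ on $\Gamma$ by $\tau=(-1)^\gamma$ on
$\Gamma_0$ and $\tau=0$ elsewhere. By \eqref{eq:artin}, \eqref{eq:lower} and Fourier inversion, it remains to show that
\[
\sum_{\fd\in\mathfrak c,\ \fd\text{ reduced}}\ \prod_{v\mid\fd}\tau(\sigma_v)\ll q^{(6+\epsilon)d}
\]
for every $\epsilon>0$. By orthogonality it is enough to prove this bound for the coefficient of $T^{12d}$ in
\[
\Phi(T)=\prod_{v\nmid\fh}\bigl(1+\lambda(v)\tau(\sigma_v)T^{\deg v}\bigr),
\]
for each ray class character $\lambda$ modulo $6\fh$ of finite order.

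The $\chi_j$ are independent, so by \eqref{eq:heis} there is a commutator $\kappa\in\Gamma_0$ with $\gamma(\kappa)=1$. Then $\tau(\kappa\sigma)=-\tau(\sigma)$.
Hence $\tau$ is a bounded combination of characters of irreducible representations $\rho$ of dimension at least $2$. The representation $\rho\otimes\lambda$
has no invariants under the geometric Galois group: otherwise, being irreducible, it would factor through the abelian group $\Gal(\bar\F_q/\F_q)$. Its conductor
has degree $O(d)$. By Weil's theorem its $L$-function is a polynomial of degree $O(d)$, with inverse roots of absolute value $q^{1/2}$. Consequently
\[
S_j:=\sum_{\deg v=j,\ v\nmid\fh}\lambda(v)\tau(\sigma_v)\ll\min\bigl(q^j,\ d\,q^{j/2}\bigr).
\]
Let $0<\epsilon'<1/2$. On the disc $|T|\leq q^{-1/2-\epsilon'}$ the function $\Phi$ is $\exp(\sum_jS_jT^j)$ times a bounded, absolutely convergent product.
Splitting the sum at $q^{j/2}=d$ gives $\sum_j|S_jT^j|\ll_{\epsilon'}d^{1-2\epsilon'}$. By Cauchy's estimate the coefficient of $T^{12d}$ is
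$O_{\epsilon'}(q^{(6+13\epsilon')d})$, as required.
\end{proof}

\end{document}
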